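\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large Infinitely many stable solitary pulses in the parametrically driven
complex Ginzburg-Landau equation}

\bigskip

{\Large Abstract}
\end{center}
We prove that the parametrically driven complex cubic Ginzburg-Landau
equation can have infinitely many stationary solitary pulses (SPs) at one
value of the drive. This holds in an explicit range of coefficients, which
includes every ratio of diffusion to anomalous dispersion. Every second pulse
is shown to be asymptotically stable in two regimes. In the first, diffusion
dominates and the dispersion may be zero or normal, which disproves the sign
rule for stable SPs proposed by Sakaguchi and Malomed. In the second,
diffusion and nonlinear loss are arbitrarily weak, and the stable pulses
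occur where the constant-phase approximation gives no pulse at all. The proof
rests on a comparison principle which the stationary equation obeys on the
border between monotone and oscillatory decay to the flat state. No numerical
input is used.

\section{Introduction}

A lossy nonlinear medium with dispersion, diffusion and parametric gain is
described by the driven complex cubic Ginzburg-Landau equation
\begin{equation}
iu_{t}+(\beta _{1}-i\beta _{2})u_{xx}+(c_{1}+ic_{2})|u|^{2}u=(k-i)u+\gamma
u^{\ast }.  \label{model}
\end{equation}
The coefficients $\beta_1$, $\beta_2>0$, $c_1\neq0$ and $c_2\ge0$
characterize the medium, while the mismatch $k$ and the amplitude $\gamma$
characterize the drive. Setting $\beta_2=c_2=0$ gives the damped driven
nonlinear Schr\"odinger (NLS) equation, whose solitons are explicit. Their
stability was charted in ref.~\cite{BBK} and analyzed rigorously in
refs.~\cite{KS,CP,CN}. Kapitula and Sandstede \cite{KS} also obtained stable
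multi-bump pulses by perturbing the NLS limit.

Sakaguchi and Malomed \cite{SM} approximated the solitary pulses (SPs) of
eq.~(\ref{model}) by a sech profile with a constant phase $\vartheta$. In the
units $\beta_1=c_1=1/2$, their pulse exists if one can solve
\begin{equation}
2(k+\gamma \cos 2\vartheta )(4c_{2}+\beta _{2})+3(1+\gamma \sin 2\vartheta)=0,
\qquad k+\gamma\cos2\vartheta>0.  \label{approx}
\end{equation}
They mapped a stability region by simulations at $\gamma=1.5$, and concluded
that stable SPs require $\beta_1c_1>0$. For $c_2=0$, Barashenkov, Cross and
Malomed \cite{BCM} then found numerically a sequence of coexisting stable
pulses of growing width, and conjectured that a stationary front exists at
its accumulation point. Burke, Yochelis and Knobloch \cite{BYK} classified
such states over a wide parameter range by weakly nonlinear analysis and
numerical continuation.

The accepted explanation is that two fronts lock through their oscillatory
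tails \cite{CER}. The corresponding theorems \cite{KW,San} take the
constituent wave and its properties as hypotheses. To our knowledge, neither
the existence nor the stability of the required front has been proved for
eq.~(\ref{model}). We supply these proofs, with the following result. An SP
is called \emph{stable} if every solution starting close to it in
$H^1(\mathbb R)$ converges exponentially to a nearby translate of it.

\medskip\noindent
\textbf{Theorem.} {\it There is an absolute constant $\varepsilon>0$ with
the following property. Suppose that one of these conditions holds:
\begin{itemize}
\item[(a)] $\beta_1c_1\ge\beta_2c_2$ and $\sqrt5\,c_2<|c_1|$;
\item[(b)] $|\beta_1|\le\varepsilon\beta_2$ and $c_2\le\varepsilon|c_1|$;
\item[(c)] $\beta_1c_1>0$, $\beta_2\le\varepsilon|\beta_1|$ and
$c_2\le\varepsilon|c_1|$.
\end{itemize}
Then there are $k,\gamma$ for which the zero background is stable and
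eq.~(\ref{model}) has a stationary front together with an infinite sequence
of even, exponentially localized stationary SPs, whose widths tend to
infinity. In cases (b) and (c) these SPs are alternately stable and unstable.
In case (c), moreover, eq.~(\ref{approx}) has no solution.}
\medskip

Case (a) covers the equation of ref.~\cite{BCM} for every positive diffusion
coefficient. Case (b) gives stable SPs with $\beta_1c_1=0$ and with
$\beta_1c_1<0$. Case (c) shows that eq.~(\ref{approx}) misses stable SPs
however small $\beta_2$ and $c_2$ are.

Section 2 constructs the fronts and pulses. Section 3 treats their stability.
We use the sliding method \cite{BN} and arguments from the theory of monotone
systems \cite{VVV}. The idea of following a monotone front up to the onset of
oscillations is familiar from the extended Fisher-Kolmogorov equation
\cite{PT}. The main new step is to find an order for which these tools apply
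to eq.~(\ref{model}).

\section{Solitary pulses}

\subsection{A real form of the model}

The substitution $u\to iu^*$ reverses the signs of $\beta_1,c_1,k$, so we
take $c_1>0$. Put
\[
\alpha=\arg(\beta_2+i\beta_1),\qquad \psi=\arg(c_2+ic_1),\qquad
\varphi=\pi-\alpha-\psi .
\]
The condition $\beta_1c_1\ge\beta_2c_2$ means $0<\varphi\le\pi/2$. In place
of $k,\gamma$ we use two parameters $s>0$ and $\nu$. Let
\[
\theta=1-s\cos\varphi,\qquad \tau=s\sin\varphi,\qquad T=\tau^2,\qquad R=1+T .
\]
For $U=(X,Y)$ let $n=R-X^2-TY^2$, and define $F=(f,g)$ by
\begin{equation}
\begin{aligned}
f&=2(R+\theta T)(Y-X)-n\,[(1-\theta)X+TY],\\
g&=(\nu-2\theta)(Y-X)+n\,[X-(1-\theta)Y].
\end{aligned}\label{F}
\end{equation}
This field vanishes at $0$ and at $U_*=(1,1)$. Its Jacobian is denoted by $J$.

For $\tau>0$, in the complex variable $w=X-i\tau Y$, the field is
$F=-zw+\Gamma w^*+se^{i\varphi}|w|^2w$ with constants $z,\Gamma$. Here
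$|z|^2-|\Gamma|^2=\det J(0)$ and
\begin{equation}
z=2R-iR(1-T)/\tau-\nu(1+i\tau)/2 . \label{z}
\end{equation}
Consider the evolution equation
\begin{equation}
BU_t=U''+F(U),\qquad
B=\begin{pmatrix}\cos\alpha&-\tau\sin\alpha\\
\tau^{-1}\sin\alpha&\cos\alpha\end{pmatrix}, \label{real}
\end{equation}
where primes are derivatives in a space variable $\xi$. The matrix $B$
multiplies $w$ by $e^{-i\alpha}$, and $e^{i(\alpha+\varphi)}=-e^{-i\psi}$.
Hence, if ${\rm Re}(e^{i\alpha}z)>0$, a rescaling of $t,\xi,w$ and a constant
phase shift turn eq.~(\ref{real}) into eq.~(\ref{model}), with
\begin{equation}
1+ik=\frac{e^{i\alpha}z}{{\rm Re}(e^{i\alpha}z)},\qquad
\gamma=\frac{|\Gamma|}{{\rm Re}(e^{i\alpha}z)} . \label{back}
\end{equation}

Until section 2.5 we set $\nu=0$ and fix $\varphi\in[0,\pi/2]$. The value
$\varphi=0$ is allowed because eq.~(\ref{F}) is regular there. We restrict
$s$ by
\begin{equation}
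s^2\ge2\theta^2,\qquad \theta\ge0,\qquad T\le3+2\theta . \label{range}
\end{equation}
These conditions define an interval $[s_-,s_+]$ with $0<s_-<s_+$. At $s_-$ we
have $s^2=2\theta^2$. At $s_+$ either $\theta=0$ or $T=3+2\theta$. Note that
$\theta\le1$ and $s^2-2\theta^2=R-2\theta-\theta^2$.

To find the equilibria, write $F=M(n)U$, where the matrix $M$ is affine in
$n$. From eq.~(\ref{F}),
\begin{equation}
\det M(n)=n(s^2n-2\theta^2R),\quad {\rm tr}\,M(R)=-4R,\quad
J(U_*)=\begin{pmatrix}-2\theta R&2R^2\\0&-2\theta R\end{pmatrix}, \label{jac}
\end{equation}
and $J(0)=M(R)$. Thus for $s_-<s<s_+$ both $J(0)$ and $J(U_*)$ are Hurwitz,
i.e., their eigenvalues have negative real parts. An equilibrium other than
$0,\pm U_*$ has $n=2\theta^2R/s^2\in(0,R)$. There $J=M+(M_nU)(\nabla n)^T$ and
$MU=0$, so
\begin{equation}
\det J=(U\cdot\nabla n)\,\frac{d}{dn}\det M=-2s^2n(R-n)<0 . \label{saddle}
\end{equation}
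We call such an equilibrium a saddle.

\subsection{The comparison principle}

By the \emph{components} of a vector we shall mean $X+Y$ and $Y$. We write
$U\succeq0$ if both are nonnegative. Consider the convex quadrilateral
\[
D=\{\,-\min(Y,1/3)\le X\le Y\le1\,\},
\]
on which $0\preceq U\preceq U_*$ and $n\ge0$. In terms of the components, the
off-diagonal entries of $J$ are $p=\partial_Xg$ and
$q=(\partial_Y-\partial_X)(f+g)$.

\medskip\noindent
\textbf{Lemma 1.} {\it Under the conditions (\ref{range}), $p\ge0$ and
$q\ge0$ on $D$, and $F$ does not point out of $D$ on its boundary. Also
$p(0)>0$ and $q(U_*)>0$.}

\medskip\noindent
\emph{Proof.} We have
\begin{align*}
p&=1+2\theta+T(1-Y^2)-3X^2+2(1-\theta)XY\\
&=(R+2\theta)(1-Y^2)+(Y-X)[3X+(1+2\theta)Y].
\end{align*}
The second form is nonnegative for $X\ge0$. For $-1/3\le X<0$ the first is at
least $(1-X)(1+3X)\ge0$. Next, with $q_0=R(3-T)+4\theta(T-1)$,
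\[
q=q_0+\theta\,[T(X+Y)^2+3(X-TY)^2]+(1-\theta)R\,[(X-Y)^2+(3T-1)Y^2].
\]
If $T\le1$, then $2\theta\le R$ gives $q_0\ge R^2$, while the last term is at
least $-R$. If $1\le T\le3$, all terms are nonnegative. If $T\ge3$, then
$2\theta\ge T-3$ gives $q_0\ge(T-3)^2$. Also $p(0)=R+2\theta$ and
$q(U_*)=2R^2$.

It remains to check the four edges. On $Y=1$ we have $g\le0$, because
$p\ge0$ and $g(U_*)=0$. On $X=-Y$ we have $f+g\ge0$, because $q\ge0$ and
$F(0)=0$. On $X=Y$ we have $g-f=RnY\ge0$. On $X=-1/3$, the bounds
$n\le R-TY^2$ and $R\le4+2\theta$ give
\[
f\ge\tfrac23R-2TY+T^2Y^3\ge\tau\left[\tfrac43-2\tau Y+(\tau Y)^3\right]\ge0 .
\qquad\Box
\]

We shall study profiles with a speed parameter $V$,
\begin{equation}
U''+VU'+F(U)=0 . \label{tw}
\end{equation}
A supersolution is a function for which the left-hand side is $\preceq0$. The
derivatives of its components are allowed to jump downward. Since $D$ is
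convex, Lemma 1 and the scalar strong maximum principle give the following
rule.

\medskip\noindent
(P) {\it If a supersolution is $\succeq$ a solution on an interval, and both
take values in $D$, then each component of their difference is either
positive in the interior or identically zero. The same alternative holds for
supersolutions $\succeq0$ of the linearized equation.}

\subsection{A barrier}

\textbf{Lemma 2.} {\it Let $T=3+2\theta$, $0\le\theta\le1$ and $V=0$. There
is a supersolution $\bar U$ with values in $D$ which equals
$(0,\frac12e^{\sqrt2\xi})$ for $\xi\le0$, and equals $U_*$ beyond a finite
point $\xi_1$.}

\medskip\noindent
\emph{Proof.} On $[0,\xi_1]$ take $X=1-r$, $Y=1-r^2/2$, where $r$ falls from
$1$ to $0$ according to
\[
(r')^2=\tfrac18+\tfrac12r(1-r)(7-3r).
\]
At $\xi=0$ the derivative of $X+Y$ is continuous, and that of $Y$ drops from
$1/\sqrt2$ to $1/\sqrt8$. At $\xi_1$ the derivative of $X+Y$ drops, and that
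of $Y$ is continuous. So the corners are admissible.

Along the line $T=3+2\theta$, the functions $g$ and $f+g$ are quadratic in
$\theta$, with leading coefficients $2Y(1-Y^2)\ge0$ and $2(Y-X)(1+Y^2)\ge0$.
By convexity it suffices to check $\theta=1$ and $\theta=0$.

For $\xi<0$ we need $g\le-2Y$ and $f+g\le-2Y$ at $X=0$, $Y\le1/2$. At
$\theta=1$ we have $g=-2Y$ and $f=-8Y+25Y^3\le0$. At $\theta=0$ we have
$g=-nY$ and $f+g=(8-4n)Y$, with $n\ge13/4$.

On the parabolic arc, $\theta=1$ gives
\[
g=3r^2-4r^3-\tfrac54r^4(1-r),\qquad
f+g=12r-28r^2+r^3+15r^4+\tfrac54r^5-\tfrac{25}8r^6 .
\]
Therefore
\begin{align*}
-(Y''+g)&=\tfrac18+\tfrac14r(1-r)(21-31r+5r^3),\\
-(X''+Y''+f+g)&=\tfrac18(1-r)(15-79r+83r^2+105r^3-15r^4-25r^5).
\end{align*}
Since $r^3\ge3r-2$, the first line is at least
$\frac18-\frac14\max_r(1-r)(16r-11)=\frac7{256}$. In the second line, the
last three terms sum to at least $63r^3\ge42r^2-7r$. The last factor is thus
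at least $15-86r+125r^2$, which is positive because $86^2<7500$.

At $\theta=0$ both $g$ and $f+g$ are no larger on the arc than at $\theta=1$.
Indeed, $g|_{\theta=0}=-n(Y-X)\le-r^2\le g|_{\theta=1}$, and
\[
(f+g)|_{\theta=1}-(f+g)|_{\theta=0}
=r(1-r)(12-4r-7r^2)+\tfrac18r^4(8+10r-13r^2)\ge0 .\qquad\Box
\]

\subsection{Stationary fronts}

A \emph{monotone front} is a solution of eq.~(\ref{tw}) in $D$ with
$U'\succeq0$, $U(-\infty)=0$ and $U(+\infty)=U_*$. By (P), both components of
$U'$ are positive. Let $\mathcal L=\partial_\xi^2+V\partial_\xi+J(U)$.

\medskip\noindent
\textbf{Lemma 3.} {\it Let $U$ be a monotone front with $s_-<s<s_+$. If a
continuous function $v$ tends to zero at $\pm\infty$ and
$\mathcal Lv\succeq0$ in the weak sense, then $v$ is a multiple of $U'$.}

\medskip\noindent
\emph{Proof.} The limiting Jacobians are Hurwitz with nonnegative
off-diagonal entries. Hence on each tail $\pm\xi\ge\xi_0$, with $\xi_0$ large,
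there is a constant vector $e_\pm$ with positive components and
$J(U)e_\pm\preceq0$. Take the least real $h$ for which $d=hU'-v\succeq0$ on
$[-\xi_0,\xi_0]$. Then $d\succeq0$ on the tails too, since otherwise adding
the least multiple of $e_\pm$ that makes it $\succeq0$ would contradict (P).
One component of $d$ vanishes somewhere, hence everywhere. Its differential
inequality makes the other component vanish wherever the coupling $p$ or $q$
is positive. By Lemma 1 and (P), $d=0$. $\Box$

\medskip
The operator $\mathcal L:C_b^2\to C_b$ is Fredholm of index zero, because both
end states are hyperbolic with two decaying spatial modes. By Lemma 3 its
kernel is spanned by $U'$, and $U'$ is not in its range. Fix translations by
$Y(0)=1/2$. The implicit function theorem then continues $(U,V)$ uniquely and
analytically in $(s,\varphi,\nu)$. The continued solutions still connect $0$
to $U_*$, although they need not be monotone.

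\medskip\noindent
\textbf{Lemma 4.} {\it For each $\varphi\in[0,\pi/2]$ there is a monotone
front with $V=0$ at some $s_0\in(s_-,s_+)$, whose continued speed $V(s)$
changes sign at an isolated zero $s_0$.}

\medskip\noindent
\emph{Proof. Step 1: finite intervals.} We solve eq.~(\ref{tw}) on $[-L,L]$
with $U(-L)=0$ and $U(L)=U_*$. By Lemma 1, the map $U\mapsto U+F(U)/A$ takes
the polygon $D$ into itself for large $A$. Apply the maximum principle to the
affine functions defining $D$. It shows that solving $-W''-VW'+AW=AU+F(U)$
with these boundary values preserves $D$-valued functions. Schauder's theorem
gives a solution $U_L$ in $D$.

Let $U,\tilde U$ be two such solutions and let $0<h<2L$. By (P), both
components of $U(\xi+h)-\tilde U(\xi)$ are positive at the ends of $[-L,L-h]$.
They are positive throughout for $h$ near $2L$, and (P) prevents a first
contact as $h$ decreases. So $U_L$ is unique and increasing, and it depends
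continuously on $(s,V)$.

\emph{Step 2: limits.} Let $L\to\infty$ along a sequence on which $(s,V)$
converges. A subsequence of $U_L$ converges locally to a monotone solution,
whose end states are equilibria. Suppose one of them is a saddle, with
positive eigenvalue $\kappa$. In components, the corresponding left
eigenvector $\ell$ can be taken nonnegative, and $\ell J(U)\ge\kappa\ell/2$
for nearby $U\in D$ and nearby parameters. Then $y=\ell\cdot U_L'>0$ satisfies
$y''+Vy'+\kappa y/2\le0$ on arbitrarily long intervals. Sturm's theorem
forbids this if $V^2<2\kappa$. Under that condition, in particular for $V=0$,
the limit is $0$, $U_*$, or a monotone front.

\emph{Step 3: the end points, with $V=0$.} We show that there is no monotone
front at $s_\pm$, and that the limit is $U_*$ at $s_-$ and $0$ at $s_+$.

At $s_-$ the eigenvalues of $J(0)$ are $0$ and $-4R$. Let $\ell$ be a left
null vector, nonnegative in components. Then
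$\ell\cdot F=-(R-n)\,\ell\cdot M_nU$, so that $\ell\cdot M_nU_*=0$. Writing
$U=YU_*-(Y-X)(1,0)$, we get
\[
\ell\cdot F=(R-n)(Y-X)\,\ell\cdot M_n(1,0)\ge0\quad\hbox{on }D,
\]
because $M_n(1,0)=(\theta-1,1)\succeq0$. Thus $\ell\cdot U$ is concave. This
excludes a front and gives $\ell\cdot U_L(0)\ge\ell\cdot U_*/2>0$.

If $\theta=0$ at $s_+$, then $Y''=n(Y-X)\ge0$. This excludes a front and gives
$Y_L(0)\le1/2$.

Otherwise $T=3+2\theta$ at $s_+$, and we slide the barrier. The inequality
$U_L\preceq\bar U(\cdot+h)$ holds for large $h$, and by (P) it persists down
to $h=\xi_1-L$. Hence $U_L(0)\to0$. The eigenvalues of $J(0)$ are now
$-R(2\pm\theta)\le-4$, so a front would be $o(e^{\sqrt2\xi})$ at $-\infty$.
It would lie below each translate of $\bar U$ near both infinities. The
sliding would then never stop, giving the contradiction $U\preceq0$.

\emph{Step 4: the change of sign.} By Steps 2 and 3, if $L$ is large and $V$
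is small, then $Y_L(0)\neq1/2$ for $s$ in fixed neighborhoods of $s_\pm$. By
continuity $Y_L(0)-1/2$ has opposite signs at the ends of a fixed compact
interval $I\subset(s_-,s_+)$. On $I$, eq.~(\ref{saddle}) bounds $\kappa$ away
from zero. So Step 2 applies on a rectangle $I\times[-V_0,V_0]$ with $V_0>0$
small.

The set $Y_L(0)=1/2$ separates two opposite sides of this rectangle. It
therefore contains a compact connected set joining $V=-V_0$ to $V=V_0$.
Extend the profiles by constants. The triples $(s,V,U_L)$ then lie in a
compact metric space, with locally uniform convergence of profiles. A
Hausdorff limit as $L\to\infty$ is a compact connected set of monotone
fronts, on which $V$ takes both signs. Monotonicity makes convergence within
this set uniform on the line. By the local uniqueness established above, the
set lies on an analytic curve with $s$ as a local coordinate. The analytic
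function $V$ must change sign at an isolated zero belonging to this set.
$\Box$

\subsection{Bound states of fronts}

Apply Lemma 4 at $\varphi=\varphi_0$. For $\varphi$ near $\varphi_0$ and
small $\nu>0$, the intermediate value theorem gives a stationary front $U$ at
some $s$, with $s\to s_0$ as $(\varphi,\nu)\to(\varphi_0,0)$. We take
$\varphi_0=\varphi$ in case (a), $\varphi_0=\pi/2$ in case (b), and
$\varphi_0=0$ in case (c).

The condition ${\rm Re}(e^{i\alpha}z)>0$ is immediate from eq.~(\ref{z}) in
cases (b) and (c). In case (a), let $\chi=\arctan\tau$, so that
$\arg z=2\chi-\pi/2$ at $\nu=0$. We have $\chi\le\varphi$ since $\theta\ge0$,
and $\chi<\psi$ since $T\le5$. Hence $0<\alpha+2\chi<\pi$, which gives the
condition for small $\nu$. The zero background is stable in all cases,
because $B^{-1}(J(0)-\omega^2)$ has negative trace and positive determinant
for real $\omega$.

The discriminant of $J(U_*)$ is now $\nu^2-8R^2\nu<0$. Its eigenvalues are
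$-\sigma^2$ and the conjugate, where $a={\rm Re}\,\sigma>0$ and
${\rm Im}\,\sigma\ne0$. Let $\Psi$ be a nonzero decaying solution of
$\Psi''+J(U)^T\Psi=0$. As $\xi\to+\infty$,
\[
U-U_*={\rm Re}(e^{-\sigma\xi}E_1)+O(e^{-2a\xi}),\qquad
\Psi={\rm Re}(e^{-\sigma\xi}E_2)+O(e^{-2a\xi}),
\]
and these expansions may be differentiated. Here $E_1,E_2$ are eigenvectors
of $J(U_*)$ and of its transpose. They are nonzero because all decaying modes
have the same rate $a$. By biorthogonality, $E_2\cdot E_1^*=0$ and
$Q=\frac12E_2\cdot E_1\ne0$.

We now glue the front to its mirror image, following the ideas of
refs.~\cite{KW,San}. Let $H$ be bounded with $\int\Psi\cdot H\neq0$, for
example $H=U'$. On $(-\infty,L]$ consider the operator
\begin{equation}
(W,\mu)\mapsto\bigl(\mathcal LW-\mu H,\ W_2(0)\bigr),\qquad
W'(L)=0\ \hbox{ or }\ W(L)=0 . \label{border}
\end{equation}
It has index zero, and its inverse is bounded in the supremum norm uniformly
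for large $L$. To see this, suppose a normalized sequence has images tending
to zero. Its local limit solves $\mathcal LW=\mu H$ and $W_2(0)=0$, and so
vanishes. Recenter at near-maxima of $|W|$, reflecting at $L$ if necessary.
This gives a nonzero bounded solution of the equation linearized about $0$ or
$U_*$, contrary to hyperbolicity.

Put $\delta=e^{-aL}$ and $\hat U(\xi)=U(2L-\xi)-U_*$. The sum $U+\hat U$ has
zero derivative at $L$. Its residual is
\[
F(U+\hat U)-F(U)-F(U_*+\hat U)=O(|U-U_*|\,|\hat U|)=O(\delta^2).
\]
The contraction principle gives $P=U+\hat U+O(\delta^2)$ in $C_b^2$ and
$\mu=O(\delta^2)$, continuous in $L$, such that
\[
P''+F(P)=\mu U',\qquad P'(L)=0 .
\]
The difference $W=P-U$ obeys $\mathcal LW=\mu U'+O(|W|^2)$. Multiply by
$\Psi$ and integrate by parts. The boundary term is
$\Psi\cdot W'-\Psi'\cdot W$ at $L$, and
$\int_{-\infty}^L|\Psi||W|^2=O(\delta^3)$. Hence
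\begin{equation}
\mu\int_{-\infty}^{\infty}\Psi\cdot U'
=2\,{\rm Re}(\sigma Qe^{-2\sigma L})+O(\delta^3). \label{mu}
\end{equation}
For all large $j$, therefore, $\mu$ vanishes at a point
\[
L_j={\rm const}+\frac{\pi j}{2|{\rm Im}\,\sigma|}+o(1).
\]
The corresponding $P$ stays near the hyperbolic state $0$ as
$\xi\to-\infty$, so it decays exponentially. Reflection about $L_j$ gives an
even SP. This proves the existence statements of the Theorem.

\section{Stability}

\subsection{Reduction to the front}

The eigenvalue problem for the front is $\mathcal Lv=\lambda Bv$. We say that
the front has property (S) if:
\begin{itemize}
\item neither end state has spectrum in ${\rm Re}\,\lambda\ge0$;
\item the only eigenvalue in this half-plane is $0$, and it is simple, i.e.,
the kernel is spanned by $U'$ and $\int\Psi\cdot BU'\ne0$.
\end{itemize}
We first show that (S) makes the pulses alternately stable and unstable.

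Even and odd modes of a pulse solve $v''+J(P)v=\lambda Bv$ on $(-\infty,L_j]$,
with Neumann and Dirichlet conditions respectively. Take such modes with
${\rm Re}\,\lambda\ge0$ and $\sup|v|=1$, and let $j\to\infty$. The eigenvalues
are bounded, since $\beta_2>0$ makes the operator sectorial. The recentering
argument used for (\ref{border}) shows that $v$ is uniformly small far from
$\xi=0$. By (S), $\lambda\to0$ and $v$ approaches a multiple of $U'$ uniformly.

Now apply (\ref{border}) with $H=BU'$. For each parity it gives exactly one
normalized eigenpair in a fixed neighborhood of $(U',0)$, and the eigenvalue
is simple. The odd one is the translation mode $P'$. For the even one, the
trial function $U'(\xi)+U'(2L_j-\xi)$ has residual $O(\delta^2)$. Hence
$\lambda=O(\delta^2)$ and
\[
d=v-P'=2U'(2L_j-\xi)+O(\delta^2)\quad\hbox{in }C_b^1 .
\]
We have $\mathcal Ld=\lambda Bv+O(|P-U|\,|d|)$. Integrating against $\Psi$ as
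before gives
\begin{equation}
\lambda\int_{-\infty}^{\infty}\Psi\cdot BU'
=-4\,{\rm Re}(\sigma^2Qe^{-2\sigma L_j})+O(\delta^3). \label{lambda}
\end{equation}
By eq.~(\ref{mu}),
$\sigma Qe^{-2\sigma L_j}=\pm(-1)^ji|\sigma Q|\delta^2(1+o(1))$. Since
${\rm Im}\,\sigma\neq0$, the real eigenvalue $\lambda$ is nonzero and
alternates in sign.

When $\lambda>0$ the pulse is unstable. When $\lambda<0$ its spectrum consists
of the simple translation eigenvalue and a part with strictly negative
spectral bound. For a semilinear parabolic equation this implies exponential
stability with asymptotic phase \cite[section 5.1]{Henry}.

It remains to verify (S). On a bounded set of eigenvalues, (S) survives small
changes of $B$, $F$ and the stationary front. Indeed, the end states stay
hyperbolic, the Evans function varies continuously, and its simple zero is
held at the origin by translation invariance.

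\subsection{Dominant diffusion}

In case (b) the limiting problem has $\alpha=\nu=0$, $\varphi=\pi/2$ and
$B=I$, with the monotone front of Lemma 4. The end states are stable by
eq.~(\ref{jac}).

Let $\mathcal Lv=\lambda v$ with ${\rm Re}\,\lambda\ge0$ and $v\ne0$. Write
the components of $v$ as $\rho_le^{i\vartheta_l}$, $l=1,2$, and let $\rho$ be
the vector with components $\rho_l$. Kato's inequality gives
$\mathcal L\rho\succeq0$. By Lemma 3, $\rho$ is a positive multiple of $U'$.
With $J_{lm}$, $m\neq l$, denoting the couplings $q$ and $p$, we then have
\[
0=(\mathcal L\rho)_l=[{\rm Re}\,\lambda+(\vartheta_l')^2]\rho_l
+J_{lm}\rho_m[1-\cos(\vartheta_m-\vartheta_l)].
\]
So the two phases are constant and equal, $v$ is a multiple of $U'$, and
$\lambda=0$. Simplicity was shown after Lemma 3.

Large eigenvalues are excluded uniformly for $B$ near $I$ by sectoriality.
Thus (S) holds for all small $\alpha$, $\varphi-\pi/2$ and $\nu$, with either
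sign of $\alpha$. This proves case (b).

In this limit $\theta=1$ and $2<T<5$, and eq.~(\ref{back}) reads
$k=(T-1)/(2\sqrt T)$, $\gamma^2=1+1/(4T)$. The pulses therefore occur at some
$0.35<k<0.9$ and $1.02<\gamma<1.07$. There is no conflict with the
simulations of ref.~\cite{SM} at $\gamma=1.5$.

\subsection{Dominant dispersion}

In case (c) put $\Lambda=\lambda\sin\alpha/\tau$ and $\eta=\tau\cot\alpha>0$.
In the coordinates $(X,Y)$ the eigenvalue problem is
\begin{equation}
\mathcal L\begin{pmatrix}v_1\\v_2\end{pmatrix}
=\Lambda\begin{pmatrix}\eta&-T\\1&\eta\end{pmatrix}
\begin{pmatrix}v_1\\v_2\end{pmatrix}, \label{ev}
\end{equation}
and $\eta,T\to0$ as $\varepsilon\to0$.

\emph{The limiting problem.} At $T=\eta=\nu=0$ we have $f_Y=2$,
$f_X\le-2\theta$ and $g_Y\le-2\theta$ on $D$. Let $L_1=-\partial_\xi^2-f_X$
and $L_2=-\partial_\xi^2-g_Y$. Then $L_1X'=2Y'>0$, so $X'>0$ by the maximum
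principle. Also $L_2Y'=pX'$. Equation (\ref{ev}) becomes
\[
Kv_1=-\Lambda v_1,\qquad K=\tfrac12L_2L_1-p,\qquad v_2=\tfrac12L_1v_1 .
\]
The end states have the spectra $\Lambda=-\frac12\det(\omega^2-J)<0$. The
eigenvalue $0$ is simple, because Lemma 3 shows that $(0,X')\succeq0$ is not
in the range of $\mathcal L$.

The operator $K$ is not self-adjoint, so complex eigenvalues must be
excluded. A fourth-order operator is called disconjugate if no nontrivial
null solution has four zeros, counted with multiplicity. We use two classical
theorems.
\begin{itemize}
\item[(i)] If the operator is not disconjugate, some null solution is
positive inside a compact interval and has at least four zeros in total at
its two ends \cite{Sherman}.
\item[(ii)] If it is disconjugate, with positive leading coefficient, then on
a compact interval with $v=v'=0$ at both ends its Green function is an
oscillation kernel, and all its eigenvalues are real and positive
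\cite{Karlin}.
\end{itemize}

Suppose $v_1$ is a null solution of $K$ as in (i). At an end where $v_1$ has a
multiple zero, $v_2=-v_1''/2\le0$. If the left end is a triple zero, then
$v_2=0$ and $v_2'<0$ there. The inequality $v_2''\le|g_Y|v_2$ then keeps $v_2$
negative up to the right end. The mirror case is the same. So in all cases
$v_1=0$ and $v_2\le0$ at both ends. Take the least $h>0$ with $hX'\ge v_1$ and
$hY'\ge v_2$ on the interval. One of the two differences vanishes at an
interior point and is positive at the ends. As $p\ge0$, this contradicts the
strong maximum principle. Hence $K$ is disconjugate.

Suppose now that $\Lambda_0\neq0$ is an eigenvalue on the line with
${\rm Re}\,\Lambda_0\ge0$. It is an isolated zero of the Evans function. The
plane $v_1=v_1'=0$ is transverse to the stable and unstable subspaces at both
end states, since a nonzero solution of a second-order equation with constant
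coefficients has no double zero. So the planes of solutions with $v_1=v_1'=0$
at $\xi=\pm L$ converge at $\xi=0$ to the planes of solutions decaying at
$\pm\infty$, uniformly near $\Lambda_0$ (cf.\ ref.~\cite{SS}). By Hurwitz's
theorem, $\Lambda_0$ is a limit of eigenvalues on $[-L,L]$. These are real and
negative by (ii), a contradiction. The limiting problem thus has property (S).

\emph{Large eigenvalues.} The limit is singular, so we need a bound uniform
in $T$ and $\eta$. By conjugation we may assume $0\le\arg\Lambda\le\pi/2$.
With principal square roots, set
\[
m=\sqrt\Lambda\,\sqrt{2+T\Lambda},\qquad b=\sqrt\Lambda/\sqrt{2+T\Lambda},
\qquad v_2=by .
\]
Then $|b|\le1/\tau$ and $|b|^{-2}\le T+2/|\Lambda|$. Equation (\ref{ev}) reads
\begin{align*}
(-\partial_\xi^2+\eta\Lambda)v_1-my&=f_Xv_1+(f_Y-2)by,\\
(-\partial_\xi^2+\eta\Lambda)y+mv_1&=g_Xv_1/b+g_Yy .
\end{align*}
Since $f_Y-2=O(T)$, the coefficients on the right are uniformly bounded for
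$|\Lambda|\ge1$. The left side acts on $v_1\pm iy$ with the Fourier symbols
$\omega^2+\eta\Lambda\pm im$.

Adding the real parts of $mb=\Lambda$ and $mb^*=|b|^2(2+T\Lambda)$ gives
${\rm Re}\,m\ge|b|$. So the symbol with the upper sign has imaginary part at
least $|b|$. For the lower sign, note that
$\frac12\arg\Lambda\le\arg m\le\pi/2$. Its three terms thus lie in a sector of
opening $3\pi/4$, and its modulus is at least $|m|\cos(3\pi/8)\ge|b|/2$.

By Plancherel's theorem, an eigenfunction can exist only if $|b|$ is below a
fixed constant. This is impossible for small $T$ and $|\Lambda|$ above a fixed
bound. The same estimate applies to the end states. Therefore (S) holds for
small $\varepsilon$ and $\nu$.

\subsection{Comparison with the constant-phase approximation}

To finish case (c), take $\beta_1=c_1=1/2$ and suppose that eq.~(\ref{approx})
has a solution. With $\kappa=k+\gamma\cos2\vartheta>0$, eliminating
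$\vartheta$ gives
\[
\gamma=\left|1+ik+\tfrac23\kappa
\left[(\beta_2+\tfrac i2)+4(c_2-\tfrac i2)\right]\right| .
\]
We have $(c_2-i/2)/(\beta_2+i/2)=-\varrho e^{i\varphi}$ with real
$\varrho=1+O(\varphi^2)$. By eq.~(\ref{back}), the quadratic polynomial
$|z+h(1-4\varrho e^{i\varphi})|^2-|\Gamma|^2$ then has a root $h>0$. As
$\varphi,\nu\to0$, eqs.~(\ref{z}) and (\ref{jac}) show that it tends to
\[
9h^2-2(6-4/s_0)h+s_0^2-2(1-s_0)^2,\qquad 2-\sqrt2<s_0<1 .
\]
The constant term is positive. For $s_0\le2/3$ the linear coefficient is
nonnegative. For $s_0>2/3$ the discriminant is negative, since
\[
(6-4/s_0)^2\le18s_0-12<9\,[s_0^2-2(1-s_0)^2].
\]
So there is no root $h\ge0$, either in the limit or for small $\varphi,\nu$.
This contradiction completes the proof of the Theorem.

\section{Conclusion}

On the border between monotone and oscillatory decay to its flat state, the
stationary form of eq.~(\ref{model}) is a monotone system in an explicit
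quadrilateral. This yields a stationary front without any small parameter,
and infinitely many SPs just beyond the border. Every second one is stable
when the nonlinear loss is weak and either diffusion or anomalous dispersion
dominates.

Each of these SPs is nondegenerate among even functions, so it persists, with
its stability, under small changes of all six parameters. For every $N$ there
is therefore an open set of parameters with at least $N$ stable SPs of
different widths. Such sets exist with $\beta_1c_1<0$, and also arbitrarily
close to the driven NLS equation.

The constant $\varepsilon$ is not explicit. For the coefficients of case (a)
lying between the two limits we have proved existence only; stability there
would follow from property (S) of the front. We have not proved the
uniqueness of the stationary-front parameter conjectured in ref.~\cite{BCM}.

\begin{thebibliography}{99}
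\bibitem{BBK} I.V. Barashenkov, M.M. Bogdan, and V.I. Korobov, Europhys.
Lett. {\bf 15} (1991) 113.

\bibitem{KS} T. Kapitula and B. Sandstede, Physica D {\bf 124} (1998) 58.

\bibitem{CP} P.A.C. Chang and K. Promislow, Nonlinearity {\bf 20} (2007) 743.

\bibitem{CN} F. Carre\~no-Navas, arXiv:2611.00346 (2026).

\bibitem{SM} H. Sakaguchi and B.A. Malomed, arXiv:nlin/0304020 (2003).

\bibitem{BCM} I.V. Barashenkov, S. Cross, and B.A. Malomed, Phys. Rev. E
{\bf 68} (2003) 056605; arXiv:nlin/0309032.

\bibitem{BYK} J. Burke, A. Yochelis, and E. Knobloch, SIAM J. Appl. Dyn.
Syst. {\bf 7} (2008) 651.

\bibitem{CER} P. Coullet, C. Elphick, and D. Repaux, Phys. Rev. Lett.
{\bf 58} (1987) 431.

\bibitem{KW} J. Knobloch and T. Wagenknecht, Physica D {\bf 206} (2005) 82.

\bibitem{San} B. Sandstede, Trans. Amer. Math. Soc. {\bf 350} (1998) 429.

\bibitem{BN} H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. {\bf 22}
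(1991) 1.

\bibitem{VVV} A.I. Volpert, V.A. Volpert, and V.A. Volpert, {\it Traveling
Wave Solutions of Parabolic Systems} (AMS: Providence, 1994).

\bibitem{PT} L.A. Peletier and W.C. Troy, {\it Spatial Patterns: Higher Order
Models in Physics and Mechanics} (Birkh\"auser: Boston, 2001).

\bibitem{Henry} D. Henry, {\it Geometric Theory of Semilinear Parabolic
Equations} (Springer: Berlin, 1981).

\bibitem{Sherman} T.L. Sherman, Pacific J. Math. {\bf 15} (1965) 1045;
W.A. Coppel, {\it Disconjugacy} (Springer: Berlin, 1971), chapter 3.

\bibitem{Karlin} M.G. Krein, Dokl. Akad. Nauk SSSR {\bf 25} (1939) 643;
S. Karlin, J. Approx. Theory {\bf 4} (1971) 91.

\bibitem{SS} B. Sandstede and A. Scheel, Physica D {\bf 145} (2000) 233.
\end{thebibliography}
\end{document}
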